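# Optimal decentralized optimization over the Stiefel manifold with one message per iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Liu proved an $O(1/K)$ rate for a decentralized method on the Stiefel manifold that communicates once per iteration. On a network with spectral gap $\gamma$, their guarantee needs at least order $\gamma^{-2}\varepsilon^{-2}$ rounds to reach accuracy $\varepsilon$. We give a single-loop, retraction-free method that needs $O(L\Delta\gamma^{-1/2}\varepsilon^{-2})$ rounds and $O(L\Delta\varepsilon^{-2})$ gradient evaluations per agent, apart from an initialization cost independent of $\varepsilon$. Each agent broadcasts one matrix per round. The constants do not depend on the number of agents or on the matrix dimensions. We prove that both bounds are optimal, even among randomized algorithms with unrestricted messages.

## 1. The problem and previous results

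Let $\mathrm{St}=\{X\in\mathbb R^{n\times p}:X^\top X=I\}$. A network of $d$ agents solves
$$\min_{X\in\mathrm{St}} f(X),\qquad f=\frac1d\sum_{i=1}^d f_i,$$
where only agent $i$ has access to $f_i$. The mixing matrix $W$ is symmetric, doubly stochastic and supported on the communication graph. Put
$$J=\mathbf 1\mathbf 1^\top/d,\qquad \lambda=\|W-J\|_2<1,\qquad \gamma=1-\lambda .$$

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\mathbb B=\{X:\|X\|_2\le1\}$. At $Z\in\mathrm{St}$ the orthogonal projection onto the tangent space is $\Pi_ZH=H-Z\operatorname{sym}(Z^\top H)$, and $\operatorname{grad}f(Z)=\Pi_Z\nabla f(Z)$.

**Assumption (A).** Each $f_i$ is $C^1$ near $\mathbb B$, and for $X,Y\in\mathbb B$,
$$\|\nabla f_i(X)-\nabla f_i(Y)\|\le L\|X-Y\|,\qquad \|\nabla f_i(X)\|_2\le L .$$

By compactness, the hypothesis of Wang and Liu [1] (locally Lipschitz gradients) implies (A) for some $L$.

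All agents start at $X_0\in\mathrm{St}$. Fix $\Delta>0$ with $f(X_0)-\min_{\mathrm{St}}f\le\Delta$. One can always take $\Delta\le 2Lp$. The initial heterogeneity is
$$\zeta^2=\frac1d\sum_i\|\operatorname{grad}f_i(X_0)-\operatorname{grad}f(X_0)\|^2\le pL^2 .$$

For an array $\mathbf X=(X_1,\dots,X_d)$ define
$$\operatorname{Res}(\mathbf X)^2=\min_{Z\in\mathrm{St}}\Big\{\|\operatorname{grad}f(Z)\|^2+\frac{L^2}{d}\sum_i\|X_i-Z\|^2\Big\}.$$
We call $\mathbf X$ an *$\varepsilon$-solution* if $\operatorname{Res}(\mathbf X)\le\varepsilon$. This controls stationarity, feasibility and consensus at once.

### Previous results

The table shows the dependence on $d,\gamma,\varepsilon$. For earlier methods it gives the best order allowed by their stated conditions on the stepsize or on the number of mixing steps.

| Method | Rounds per iteration | Total rounds |
|---|---|---|
| DESTINY, Wang–Liu [1] | $1$ | $(\gamma^{-2}+d\gamma)\,\varepsilon^{-2}$ |
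| DRGTA [2], DPRGT [3] | about $\gamma^{-1}\log d$ | $\gamma^{-1}(\log d)\,\varepsilon^{-2}$ |
| DRFGT [4] | $1$ | $\sqrt d\,\gamma^{-2}\varepsilon^{-2}$ |
| **Theorems 1 and 2** | $1$ | $\gamma^{-1/2}\varepsilon^{-2}$ |
| **Lower bound, Theorem 3** | any | $\gamma^{-1/2}\varepsilon^{-2}$ |

The first entry comes from the conditions $\bar\eta_5,\bar\eta_8$ of [1], and the third from the safe stepsize of [4]. On a cycle, where $\gamma\asymp d^{-2}$, the three earlier network factors are $d^4$, $d^2\log d$ and $d^{4.5}$. Ours is $d$.

Hu and Deng [5] obtained an $O(1/K)$ rate with single-step consensus for a projected method. REXTRA [6] and RF-EXTRA [7] obtain $O(1/K)$ with one matrix per round, with implicit network constants. PLADOS [8] treats stochastic gradients. I know of no earlier $\gamma^{-1/2}$ bound, and no earlier matching lower bound, on the Stiefel manifold.

For *unconstrained* problems the order $\gamma^{-1/2}\varepsilon^{-2}$ is known [9–12], and loopless acceleration has been developed in [13, 14]. Those results do not transfer directly, for two reasons.

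- Smooth exact penalties for $\mathrm{St}$ are exact only near the manifold. In [1, 4], the argument that keeps the iterates there already forces a stepsize of order $\gamma^2$.
- A large Euclidean gradient may be normal to the manifold. A Euclidean hard instance therefore need not remain hard.

## 2. Results

### The method

Define
$$A(X)=2X(I+X^\top X)^{-1},\qquad \psi(X)=\tfrac12(\|X\|^2-p)-\log\det\tfrac{I+X^\top X}{2},$$
$$h_i=f_i\circ A+10L\,\psi,\qquad h=\frac1d\sum_ih_i .$$
The map $A$ acts on singular values by $a(s)=2s/(1+s^2)$. It therefore takes values in $\mathbb B$ and fixes $\mathrm{St}$ pointwise. It is the gradient of $\log\det(I+X^\top X)$, so its derivative $DA(X)$ is self-adjoint. Hence
$$\begin{aligned}\nabla h_i(X)&=DA(X)[\nabla f_i(A(X))]+10L\,(X-A(X)),\\ DA(X)[H]&=2\big(H-A(X)\operatorname{sym}(X^\top H)\big)(I+X^\top X)^{-1}.\end{aligned}\tag{1}$$
On $\mathrm{St}$ we have $h_i=f_i$ and $\nabla h_i=\operatorname{grad}f_i$.

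A $d\times d$ matrix $B$ acts on arrays by $(B\mathbf X)_i=\sum_jB_{ij}X_j$. Let $\theta=\sqrt\gamma/6$. Choose an integer $1\le m\le1/\theta$, and put $\kappa(k)=m\lfloor k/m\rfloor$. The iteration is
$$\boxed{\begin{aligned}\mathbf Y_k&=\tfrac14(I-W)\mathbf X_k,\\ \mathbf U_{k+1}&=\mathbf U_k+\mathbf Y_k,\\ \mathbf V_{k+1}&=(1-2\theta)\mathbf V_k+\mathbf Y_k,\\ \mathbf X_{k+1}&=\mathbf X_k-\mathbf U_{k+1}-\mathbf V_{k+1}-\eta\,\mathbf G_k,\end{aligned}}\tag{2}$$
where $G_{i,k}=\nabla h_i(X_{i,\kappa(k)})$. Agent $i$ communicates only $X_{i,k}$, and evaluates one gradient every $m$ iterations.

We initialize by
$$X_{i,0}=X_0,\qquad \mathbf V_0=0,\qquad \mathbf U_0=-\eta\,(I-Q(W))\mathbf G_0 ,$$
where $Q$ is a polynomial with $Q(1)=1$ and $\|Q(W)\|_2\le1$. The default is $Q=1$, that is, $\mathbf U_0=0$. Any other choice is a one-time *warm start* costing $\deg Q$ rounds.

Throughout, $O(\cdot)$ and $\Theta(\cdot)$ hide only absolute constants.

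**Theorem 1 (upper bound).** Assume (A) and take $\eta=\theta/(1440L)$.

**(a)** For every admissible $m$ and $Q$,
$$\sum_{k=0}^\infty\operatorname{Res}(\mathbf X_k)^2\le\frac{2\cdot10^5\,L\Delta+5\zeta^2}{\sqrt\gamma}.\tag{3}$$
The sequence $(\mathbf X_k)$ is bounded. Each accumulation point has the form $(Z^*,\dots,Z^*)$ with $Z^*\in\mathrm{St}$ and $\operatorname{grad}f(Z^*)=0$.

**(b)** Let $\varepsilon^2\le L\Delta$ and $m=\lfloor1/\theta\rfloor$. If $\zeta^2\le L\Delta$, the method with $Q=1$ produces an $\varepsilon$-solution within
$$O\Big(\frac{L\Delta}{\sqrt\gamma\,\varepsilon^2}\Big)\ \text{rounds}\quad\text{and}\quad O\Big(\frac{L\Delta}{\varepsilon^2}\Big)\ \text{gradient evaluations per agent}.$$
For arbitrary $\zeta$, the same holds after a warm start of $O(\gamma^{-1/2}\log(2+Lp/\Delta))$ rounds.

**(c)** Suppose that at one accumulation point $Z^*$ there are $C$ and $\vartheta\in[\frac12,1)$ such that
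$$(f(Z)-f(Z^*))_+^{\vartheta}\le C\|\operatorname{grad}f(Z)\|\quad\text{for all }Z\in\mathrm{St}\text{ near }Z^*.\tag{4}$$
Then $X_{i,k}\to Z^*$ for every $i$. If (4) holds with $\vartheta=\frac12$ and $C^2=1/(2\mu)$, where $0<\mu\le L$, then $\operatorname{Res}(\mathbf X_k)^2$ is at most an instance-dependent constant times $(1-\eta\mu/14)^k$.

By Łojasiewicz's gradient inequality, applied in an analytic chart, (4) holds whenever $f$ is real analytic. This covers all three applications in [1].

Formula (1) inverts a $p\times p$ matrix. The inversion can be avoided if the gradients are bounded in Frobenius norm, which is the norm used for the gradient bounds in [1, 4].

**Theorem 2 (matrix products only).** Assume (A), and also $\|\nabla f_i\|\le L$ on $\mathbb B$. Put
$$A^\circ(X)=\tfrac12X(3I-X^\top X),\qquad h_i^\circ(X)=f_i(A^\circ(X))+\tfrac{50L}{4}\|X^\top X-I\|^2 .$$
Let $\Gamma_i(X)=\nabla h_i^\circ(X)$ if $\|X^\top X-I\|\le\frac12$, and $\Gamma_i(X)=0$ otherwise. Run (2) with $G_{i,k}=\Gamma_i(X_{i,\kappa(k)})$ and $\eta=c\theta/L$, for a suitable absolute constant $c>0$. Then all conclusions of Theorem 1 hold, with different absolute constants.

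### The lower bound

An algorithm knows the graph, $X_0$ and all parameters, and may use shared randomness. In each round, neighbors exchange arbitrary messages. Between rounds, agent $i$ may compute freely and adaptively query $(f_i(X),\nabla f_i(X))$ at any points of $\mathbb R^{n\times p}$. The algorithm outputs a list of arrays. Let $M$ bound the total number of queries and outputs.

The algorithm *uses $B$ batches* if its queries form $B$ successive groups, each depending only on the random seed and the answers to earlier groups.

**Theorem 3 (lower bound).** There are absolute constants $c,C>0$ with the following property. Suppose the graph contains two sets of at least $d/3$ agents each, at distance $D\ge1$ from one another. Let
$$0<\Delta\le2Lp,\qquad 0<\varepsilon^2\le cL\min\{\Delta,L\},\qquad n\ge C\,\frac{pL^2}{\varepsilon^2}\log\frac{MpL}{\varepsilon}.$$
Consider an algorithm that uses fewer than $cDL\Delta/\varepsilon^2$ rounds, or fewer than $cL\Delta/\varepsilon^2$ batches. Then there is an instance satisfying (A) and
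$$f(X_0)-\min_{\mathrm{St}}f\le\Delta,\qquad \zeta^2\le\sup_{i,X}\|\nabla f_i(X)\|^2\le L\Delta,$$
on which, with probability at least $3/4$, no output is an $\varepsilon$-solution.

For every $\gamma\in(0,1]$ there are such networks with gap $\gamma$ and $D\ge1/(3\sqrt\gamma)$.

In this parameter range, the worst-case complexity over instances with $\zeta^2\le L\Delta$ and networks with gap $\gamma$ is therefore
$$\Theta\big(L\Delta\gamma^{-1/2}\varepsilon^{-2}\big)\ \text{rounds},\qquad \Theta\big(L\Delta\varepsilon^{-2}\big)\ \text{batches},$$
and (2) attains both at once. Without the restriction on $\zeta$, the only gap is the additive warm-start cost. For $\Delta\le L$ the hard instance also satisfies the hypothesis of Theorem 2, so that theorem is optimal there too.

### Sources of the ideas

The variable $\mathbf U$ is the correction term of EXTRA [15]. The variable $\mathbf V$ is a momentum term in the spirit of accelerated gossip [13]. Composing $f$ with a map that fixes the manifold is the constraint-dissolving approach of [16, 17], and $h_i^\circ$ is the ExPen function of [16]. The map $A$ is a classical Newton-type step for the polar factor [21].

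The lower bound modifies the chain of Carmon, Duchi, Hinder and Sidford [18]. It splits the chain between distant agents as in [9, 19], and uses random rotations as in [18, 23]. Part (c) follows the standard finite-length argument [20].

The new ingredients are the kernel bounds for (2) in Lemma 4, the dimension-free invariance in Lemma 7, and a chain that stays hard after tangent projection.

## 3. The consensus recursion

For an array $\mathbf X$, write $\bar X$ for its mean, and put
$$\tilde{\mathbf X}=(I-J)\mathbf X,\qquad \|\mathbf X\|_{\rm av}^2=\frac1d\sum_i\|X_i\|^2,\qquad q=1-\theta/3 .$$

**Lemma 4.** There are real $d\times d$ matrices $P_k$, with partial sums $S_k=P_0+\dots+P_k$, such that
$$P_k\mathbf 1=0,\qquad \|P_k\|_2\le4q^k,\qquad \|S_k\|_2\le q^k/\theta ,$$
and for every input sequence $(\mathbf G_k)$ in (2),
$$\bar X_{k+1}=\bar X_k-\eta\bar G_k,\qquad \tilde{\mathbf X}_{k+1}=-\eta\sum_{j=0}^kP_{k-j}\mathbf G_j-S_k\mathbf U_0.\tag{5}$$

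*Proof.* The arrays $\mathbf Y_k,\mathbf U_k,\mathbf V_k$ have mean zero, which gives the first identity. A nonzero $\mathbf U_0$ has the same effect as adding $\mathbf U_0$ to every $\eta\mathbf G_k$. We may therefore assume $\mathbf U_0=0$.

Work in an orthonormal eigenbasis of $W$ on $\mathbf 1^\perp$, and write an eigenvalue as $1-2\sigma$. Then $18\theta^2=\gamma/2\le\sigma\le1$. Put $\rho=1-2\theta$ and $r=1-\theta$. Let $x_k,g_k$ be the corresponding components of $\mathbf X_k,\mathbf G_k$, so that $x_0=0$. Their formal generating functions satisfy
$$\Big[\frac{1-\tau}{\tau}+\frac{\sigma/2}{1-\tau}+\frac{\sigma/2}{1-\rho\tau}\Big]x(\tau)=-\eta\, g(\tau).$$
Thus (5) holds if the eigenvalues of $P_k$ and $S_k$ are the coefficients of $\tau^k$ in
$$\frac{(1-\tau)(1-\rho\tau)}{\tau^3\pi(1/\tau)}\quad\text{and}\quad\frac{1-\rho\tau}{\tau^3\pi(1/\tau)},\qquad\text{where }\ \pi(z)=(z-1)^2(z-\rho)+\sigma z(z-r).$$

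*The real root.* Since $\pi(\rho)<0<\pi(r)$, there is a root $z_1=r-t\theta$ with $0<t<1$. It satisfies
$$\sigma z_1t=(1+t)^2(1-t)\theta^2\le\tfrac{32}{27}\theta^2 .$$
As $z_1\ge2/3$ and $\sigma\ge18\theta^2$, we get $t<1/10$.

*The other roots.* Write $\pi(z)=(z-z_1)(z^2-2b_1z+b_0)$. Evaluating at $0$ and at $1$ gives
$$1-2\theta\le b_0=\frac{\rho}{z_1}\le1-\tfrac9{10}\theta\le q^2,\qquad \nu^2:=1-2b_1+b_0=\frac{\sigma}{1+t}\in[16\theta^2,1].$$
Taking $\nu>0$, we obtain
$$0<1-b_1=\tfrac12(\nu^2+1-b_0)\le\tfrac12\nu^2+\theta\le\tfrac34\nu,\qquad b_0-b_1^2=\nu^2-(1-b_1)^2\ge\tfrac7{16}\nu^2 .$$
So the other roots are complex conjugates $\xi,\bar\xi$ with
$$|\xi|\le q,\qquad|1-\xi|=\nu,\qquad \operatorname{Im}\xi\ge\tfrac58\nu\ge\tfrac52\theta .$$

*The coefficients.* The $k$th coefficient of $1/((1-\xi\tau)(1-\bar\xi\tau))$ is $\operatorname{Im}(\xi^{k+1})/\operatorname{Im}\xi$, of modulus at most $\frac25q^k/\theta$. After multiplication by $1-\tau$, it is $\operatorname{Im}(\xi^k(\xi-1))/\operatorname{Im}\xi$, of modulus at most $\frac85q^k$.

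The remaining factor $(1-\rho\tau)/(1-z_1\tau)=\sum_jc_j\tau^j$ has $c_j\ge0$ and
$$\sum_jc_jq^{-j}=\frac{q-\rho}{q-z_1}\le\frac52 .$$
Convolving with $(c_j)$ gives both bounds. $\square$

## 4. A descent inequality

Put $\delta_k=\|\tilde{\mathbf X}_k\|_{\rm av}$, $t_k=\|\bar X_{k+1}-\bar X_k\|$ and $\zeta_Q=\|(I-J)Q(W)\mathbf G_0\|_{\rm av}$. The next lemma does not use the particular form of $h_i$.

**Lemma 5.** Suppose each $\nabla h_i$ is $\ell$-Lipschitz on a convex set containing all $\bar X_k$. Suppose also that $\alpha:=\eta\ell/\theta\le1/36$, and that for all $i,k$,
$$\|G_{i,k}-\nabla h_i(\bar X_k)\|\le\ell\,\|X_{i,\kappa(k)}-\bar X_k\|.\tag{6}$$
Then there are numbers $E_k\ge\delta_k$, with $E_0=2\alpha\zeta_Q/\ell$, for which
$$\Phi_k=h(\bar X_k)+12\alpha\ell E_k^2,\qquad \omega_k=\big(\|\nabla h(\bar X_k)\|^2+\ell^2E_k^2\big)^{1/2}$$
satisfy
$$\Phi_k-\Phi_{k+1}\ge\frac\eta2\,\omega_k^2,\qquad t_k\le2\eta\,\omega_k.\tag{7}$$

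*Proof.* Let $\mathbf G_k^*=(\nabla h_i(\bar X_k))_i$ and $r_k=\delta_{\kappa(k)}+\sum_{j=\kappa(k)}^{k-1}t_j$. The hypotheses give
$$\mathbf G_0^*=\mathbf G_0,\qquad\|\mathbf G_k-\mathbf G_k^*\|_{\rm av}\le\ell r_k,\qquad\|\mathbf G_{k+1}^*-\mathbf G_k^*\|_{\rm av}\le\ell t_k .$$
Summation by parts in (5) yields
$$-\frac{\tilde{\mathbf X}_{k+1}}{\eta}=S_kQ(W)\mathbf G_0+\sum_{j=0}^kP_{k-j}(\mathbf G_j-\mathbf G_j^*)+\sum_{j=0}^{k-1}S_{k-1-j}(\mathbf G_{j+1}^*-\mathbf G_j^*).$$
By Lemma 4, and because $2q\ge1$ and $\alpha\le q$,
$$\delta_{k+1}\le q^{k+1}E_0+\sum_{j=0}^kq^{k-j}(4\alpha\theta r_j+t_j)=:E_{k+1}.$$

These numbers obey $E_{k+1}=qE_k+4\alpha\theta r_k+t_k$. Since $q^m\ge1-m\theta/3\ge2/3$,
$$E_k\ge q^m\Big(E_{\kappa(k)}+\sum_{j=\kappa(k)}^{k-1}t_j\Big)\ge\tfrac23r_k .$$
Consequently $E_{k+1}\le(1-\theta/6)E_k+t_k$. By convexity, $E_{k+1}^2\le(1-\theta/6)E_k^2+6t_k^2/\theta$. Using $t_k=\eta\|\bar G_k\|$, we get
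$$12\alpha\ell\,(E_{k+1}^2-E_k^2)\le-2\eta\ell^2E_k^2+72\alpha^2\eta\|\bar G_k\|^2.\tag{8}$$

We also have $\|\bar G_k-\nabla h(\bar X_k)\|\le\ell r_k\le\frac32\ell E_k$. This gives $t_k\le2\eta\omega_k$. Together with $\ell$-smoothness, it gives
$$h(\bar X_{k+1})-h(\bar X_k)\le-\frac\eta2\|\nabla h(\bar X_k)\|^2-\frac\eta2(1-\eta\ell)\|\bar G_k\|^2+\frac98\eta\ell^2E_k^2 .$$
Add (8) and use $72\alpha^2\le\frac1{18}\le\frac12(1-\eta\ell)$. $\square$

## 5. The penalty and an invariant tube

For $X\in\mathbb R^{n\times p}$ put
$$\hat X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad R_X=(\hat X-\mathrm iI)^{-1}.$$
Then $\|\hat X\|_2=\|X\|_2$, $\|\hat X\|=\sqrt2\|X\|$ and $\|R_X\|_2\le1$. With the real part taken entrywise,
$$\widehat{A(X)}=2\operatorname{Re}R_X,\qquad R_X-R_Y=-R_X(\hat X-\hat Y)R_Y.\tag{9}$$
Let $\mathcal T$ be the set of matrices whose $p$ singular values all lie in $[\frac12,\frac32]$.

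**Lemma 6.** Assume (A).

**(a)** On all of $\mathbb R^{n\times p}$, the map $\nabla(f_i\circ A)$ is $8L$-Lipschitz and has spectral norm at most $2L$. The maps $A$ and $\nabla\psi$ are respectively $2$- and $3$-Lipschitz, in both norms. In particular, $\nabla h_i$ is $40L$-Lipschitz.

**(b)** If $X\in\mathcal T$ has polar factor $Z$, then
$$4L\|X-Z\|\le\|\nabla h(X)\|,\qquad\|\operatorname{grad}f(Z)\|\le3\|\nabla h(X)\|,$$
$$0\le h(X)-f(Z)\le\frac2L\|\nabla h(X)\|^2 .$$

*Proof.* (a) By (9), $\widehat{DA(X)[H]}=-2\operatorname{Re}(R_X\hat HR_X)$. So $DA(X)$ has operator norm at most $2$ for both matrix norms. The identity
$$R_X\hat HR_X-R_Y\hat HR_Y=(R_X-R_Y)\hat HR_X+R_Y\hat H(R_X-R_Y)$$
gives $\|(DA(X)-DA(Y))[H]\|\le4\|H\|_2\|X-Y\|$. The claims now follow from (1) and $\nabla\psi(X)=X-A(X)$.

(b) Write $X=Z\Sigma$ with $\Sigma=(X^\top X)^{1/2}$. Then
$$\nabla\psi(X)=Z(\Sigma-a(\Sigma)),\qquad DA(X)[X-Z]=Za'(\Sigma)(\Sigma-I).$$
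For $s\ge\frac12$,
$$(s-a(s))(s-1)=\frac{s(s+1)}{1+s^2}(s-1)^2\ge\tfrac35(s-1)^2,$$
$$|a'(s)(s-1)|=\frac{2(1+s)}{(1+s^2)^2}(s-1)^2\le2(s-1)^2 .$$
Duality of the spectral and nuclear norms therefore gives
$$\langle\nabla h(X),X-Z\rangle\ge(6L-2L)\|X-Z\|^2=4L\|X-Z\|^2.\tag{10}$$
This proves the first inequality.

The projection $\Pi_Z$ annihilates $\nabla\psi(X)$, and $\operatorname{grad}f(Z)=\Pi_Z\nabla(f\circ A)(Z)$. By (a),
$$\|\operatorname{grad}f(Z)\|\le\|\Pi_Z\nabla h(X)\|+8L\|X-Z\|\le3\|\nabla h(X)\|.$$

Every point of the segment $[Z,X]$ lies in $\mathcal T$ and has polar factor $Z$. Applying (10) along this segment gives $h(X)\ge h(Z)=f(Z)$. Finally,
$$h(X)-h(Z)\le\langle\nabla h(X),X-Z\rangle+20L\|X-Z\|^2\le\tfrac{3}{2L}\|\nabla h(X)\|^2.\qquad\square$$

The next lemma keeps the *mean* near the manifold without confining any individual agent. This is what removes $d$ and $p$ from the stepsize.

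**Lemma 7.** In the setting of Theorem 1, $\bar X_k\in\mathcal T$ for all $k$.

*Proof.* Define a norm on arrays by
$$N(\mathbf X)=\max_{w\in\mathbb C^{n+p},\ |w|=1}\Big(\frac1d\sum_i|\hat X_iw|^2\Big)^{1/2}.$$
Clearly $N(\mathbf X)\le\max_i\|X_i\|_2$. By fixing $w$, we also see that $N(B\mathbf X)\le\|B\|_2N(\mathbf X)$ for every real $d\times d$ matrix $B$.

*Step 1: $N(\tilde{\mathbf X}_k)\le1/8$ for all $k$.* By (1) and Lemma 6(a),
$$\|G_{i,j}-10L\,X_{i,\kappa(j)}\|_2\le12L.\tag{11}$$
Since $\nabla\psi(X_0)=0$, we have $N(\mathbf G_0)\le2L$ and $N(\mathbf U_0)\le4\eta L$. The claim is trivial for $k=0$. If it holds up to $k$, then (5), $P_j\mathbf 1=0$ and $\sum_j\|P_j\|_2\le12/\theta$ give
$$N(\tilde{\mathbf X}_{k+1})\le\frac{\eta L}{\theta}\Big(12\big(\tfrac{10}8+12\big)+4\Big)=\frac{163}{1440}<\frac18 .$$

*Step 2: averaging almost commutes with $A$.* For any array, put $K_i=\widehat{X_i-\bar X}$ and $R=R_{\bar X}$. Using the resolvent identity twice,
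$$R_{X_i}-R=-RK_iR+RK_iR_{X_i}K_iR .$$
The first term has mean zero. For unit vectors $v,w$, Cauchy–Schwarz gives
$$\frac1d\sum_i|v^*RK_iR_{X_i}K_iRw|\le\frac1d\sum_i|K_iR^*v|\,|K_iRw|\le N(\tilde{\mathbf X})^2 .$$
By (9) and Step 1, for every $k$,
$$\Big\|\frac1d\sum_iA(X_{i,k})-A(\bar X_k)\Big\|_2\le2N(\tilde{\mathbf X}_k)^2\le\frac1{32}.\tag{12}$$

*Step 3: induction on the mean.* Suppose $\bar X_0,\dots,\bar X_k\in\mathcal T$. By (11), $\|\bar G_j\|_2\le27L$ for $j\le k$. Hence
$$\|\bar X_k-\bar X_{\kappa(k)}\|_2\le27L\eta m\le\tfrac{27}{1440}.$$
Combining this with (1), (12) and Lemma 6(a),
$$\bar G_k=10L\big(\nabla\psi(\bar X_k)+\Xi\big),\qquad\|\Xi\|_2\le\tfrac15+\tfrac1{32}+3\cdot\tfrac{27}{1440}<\tfrac3{10}.$$

Put $u=10L\eta<1/3$. The map $X\mapsto X-u\nabla\psi(X)$ acts on singular values by $s\mapsto(1-u)s+ua(s)$, which is increasing because $|a'|\le2$. It sends $[\frac12,\frac32]$ onto $[\frac12+\frac3{10}u,\ \frac32-\frac{15}{26}u]$. The perturbation $u\Xi$ changes each singular value by at most $\frac3{10}u$. Thus $\bar X_{k+1}\in\mathcal T$. $\square$

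## 6. Proofs of the upper bounds

### Proof of Theorem 1

By Lemma 6(a), Lemma 5 applies with $\ell=40L$ and $\alpha=1/36$. By Lemma 7, Lemma 6(b) applies to each $\bar X_k$ and its polar factor $Z_k$.

**(a)** We have
$$\operatorname{Res}(\mathbf X_k)^2\le\|\operatorname{grad}f(Z_k)\|^2+L^2\|\bar X_k-Z_k\|^2+L^2\delta_k^2\le10\,\omega_k^2.\tag{13}$$
Moreover $\Phi_k\ge f(Z_k)\ge\min_{\mathrm{St}}f$, and $\Phi_0=f(X_0)+48\alpha^3\zeta_Q^2/\ell$. Summing (7) gives
$$\sum_{k\ge0}\omega_k^2\le\frac2\eta\Big(\Delta+\frac{48\alpha^3\zeta_Q^2}{\ell}\Big)=\frac{17280\,L\Delta+\frac49\zeta_Q^2}{\sqrt\gamma}.$$
This proves (3) with $\zeta_Q$ in place of $\zeta$. Since $G_{i,0}=\operatorname{grad}f_i(X_0)$, we have $\zeta_Q\le\zeta$.

The iterates are bounded because $\bar X_k\in\mathcal T$ and $\delta_k\to0$. The continuous function $\operatorname{Res}$ vanishes at every accumulation point, which gives the last assertion.

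**(b)** If $\zeta_Q^2\le L\Delta$, the bound just proved yields an $\varepsilon$-solution among the first $K=O(L\Delta/(\sqrt\gamma\,\varepsilon^2))$ iterates. These use at most $\lceil K/m\rceil=O(L\Delta/\varepsilon^2)$ batches of one gradient per agent.

For arbitrary $\zeta$, take $Q(x)=T_w(x/\lambda)/T_w(1/\lambda)$, where $T_w$ is the Chebyshev polynomial of degree $w$. If $\lambda=0$, take $Q(x)=x$. On $[-\lambda,\lambda]$ we have $|Q|\le\min\{1,2(1+\sqrt\gamma)^{-w}\}$. Since $\zeta^2\le pL^2$, a degree $w=O(\gamma^{-1/2}\log(2+Lp/\Delta))$ ensures $\zeta_Q^2\le L\Delta$.

**(c)** Since $E_k\to0$ and $Z^*$ is an accumulation point, $\phi_k:=\Phi_k-f(Z^*)$ decreases to $0$. Lemma 6(b) gives
$$\phi_k\le f(Z_k)-f(Z^*)+2\omega_k^2/L.\tag{14}$$
We also have $\|Z_k-Z^*\|\le2\|\bar X_k-Z^*\|$ and $\|\operatorname{grad}f(Z_k)\|\le3\omega_k$, and $(\omega_k)$ is bounded. So by (4) there is a ball about $Z^*$ such that $\phi_k^\vartheta\le C'\omega_k$ whenever $\bar X_k$ lies in it. For such $k$, concavity of $x^{1-\vartheta}$ and (7) give
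$$t_k\le C''\big(\phi_k^{1-\vartheta}-\phi_{k+1}^{1-\vartheta}\big).$$
This also holds if $\phi_k=0$, since then $\omega_k=t_k=0$.

Choose $k_0$ such that $\|\bar X_{k_0}-Z^*\|+C''\phi_{k_0}^{1-\vartheta}$ is smaller than the radius of the ball. By induction, all later means stay in the ball, and $\sum_kt_k<\infty$. Hence $\bar X_k\to Z^*$. As $\delta_k\to0$, every $X_{i,k}\to Z^*$.

In the case $\vartheta=\frac12$ and $C^2=1/(2\mu)$, (14) gives $\phi_k\le7\omega_k^2/\mu$ for large $k$. By (7), $\phi_{k+1}\le(1-\eta\mu/14)\phi_k$. By (7) and (13), $\operatorname{Res}(\mathbf X_k)^2\le20\phi_k/\eta$. $\square$

### Proof of Theorem 2

Let $h^\circ=\frac1d\sum_ih_i^\circ$ and $\mathcal T^\circ=\{X:\operatorname{dist}(X,\mathrm{St})\le\frac1{10}\}$, with distance in Frobenius norm. We verify the hypotheses of Lemma 5 and the analogues of Lemmas 6(b) and 7.

*Smoothness.* Since $|s(3-s^2)/2|\le1$ on $[0,2]$, the map $A^\circ$ sends $2\mathbb B$ into $\mathbb B$. Its derivative is
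$$DA^\circ(X)[H]=\tfrac12(3H-HX^\top X-XH^\top X-XX^\top H),$$
which equals $\Pi_XH$ on $\mathrm{St}$. Thus $h_i^\circ=f_i$ and $\nabla h_i^\circ=\operatorname{grad}f_i$ on $\mathrm{St}$. The inequality $\|BC\|\le\|B\|_2\|C\|$ shows that $\nabla h_i^\circ$ is $O(L)$-Lipschitz on $2\mathbb B$, and that $\|\Gamma_i\|=O(L)$ everywhere.

A matrix that passes the test $\|X^\top X-I\|\le\frac12$ lies in $2\mathbb B$. Every matrix within distance $\frac15$ of $\mathrm{St}$ passes, so a matrix that fails is at distance at least $\frac1{10}$ from $\mathcal T^\circ$. Hence there is an absolute constant $C_1\ge50$ such that, with $\ell=C_1L$, each $\nabla h_i^\circ$ is $\ell$-Lipschitz on $2\mathbb B$ and
$$\|\Gamma_i(X)\|\le\ell,\qquad\|\Gamma_i(X)-\nabla h_i^\circ(Y)\|\le\ell\|X-Y\|\qquad(X\in\mathbb R^{n\times p},\ Y\in\mathcal T^\circ).\tag{15}$$
Take $\eta=\theta L/(15\ell^2)$, so that $\alpha\le1/36$.

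*Invariance.* Lemma 4 and (15) give $\delta_k\le14\eta\ell/\theta$ and $\|\bar X_k-\bar X_{\kappa(k)}\|\le\eta\ell/\theta$ for all $k$. If $\bar X_k\in\mathcal T^\circ$, then
$$\|\bar G_k-\nabla h^\circ(\bar X_k)\|\le15\eta\ell^2/\theta=L,\qquad\|\nabla(f\circ A^\circ)(\bar X_k)\|\le4L .$$
So $\bar X_{k+1}$ is within $5L\eta$ of $\bar X_k-50L\eta\,\bar X_k(\bar X_k^\top\bar X_k-I)$. For each singular value $s$ of $\bar X_k$, this penalty step multiplies $s-1$ by $1-50L\eta\,s(s+1)\in[0,1-50L\eta]$. Therefore
$$\operatorname{dist}(\bar X_{k+1},\mathrm{St})\le\tfrac1{10}(1-50L\eta)+5L\eta=\tfrac1{10}.$$
All means thus lie in $\mathcal T^\circ$, and (15) gives (6).

*Exactness.* If $X\in\mathcal T^\circ$ has singular values $s_j$ and polar factor $Z$, the computation leading to (10) gives
$$\langle\nabla h^\circ(X),X-Z\rangle\ge L\sum_j(s_j+1)\big(50s_j-\tfrac32\big)(s_j-1)^2\ge4L\|X-Z\|^2 .$$
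With $\ell$-smoothness and $\nabla h^\circ(Z)=\operatorname{grad}f(Z)$, this yields Lemma 6(b) for $h^\circ$ on $\mathcal T^\circ$, with other absolute constants. The proof of Theorem 1 now applies. $\square$

## 7. Proof of the lower bound

### 7.1 A chain on the rows of a matrix

Fix two smooth functions on $\mathbb R$:

- $\chi$ is even and nondecreasing on $[0,\infty)$. It equals $0$ on $[-\frac12,\frac12]$ and $1$ outside $(-1,1)$.
- $\varphi$ is nondecreasing, $|\varphi|\le2$, $\varphi(x)=x$ on $[-1,1]$, and $\varphi'$ has compact support.

Let $y\in\mathbb R^{T\times p}$ have rows $y_1,\dots,y_T$. Let $c(j)\in\{1,\dots,p\}$ be congruent to $j$ modulo $p$, and put $z_j=y_{j,c(j)}$. For $R\ge1$ define the *links*
$$F_1=-\varphi(z_1),$$
$$F_j=-\big[\chi(z_{j-1})+\chi(|y_{j-1}|/R)\big]\varphi(z_j)-2\operatorname{sgn}(z_{j-1})\chi(z_{j-1})\qquad(2\le j\le T).$$
Write $F_I=\sum_{j\in I}F_j$ for $I\subseteq\{1,\dots,T\}$, and $F$ for the full sum.

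The term $\chi(|y_{j-1}|/R)$ forces a large partial derivative in a row of bounded norm. In such a row the tangent projection cannot cancel it.

**Lemma 8.** There is an absolute constant $C_0\ge1$, independent of $R,T,p,I$, with the following properties.

1. $|F_j|\le6$. For $j\ge2$, $F_j$ vanishes on the open set $\{|y_{j-1}|<\frac12\}$.
2. $\nabla F_I$ is $C_0$-Lipschitz, $\|\nabla F_I\|\le C_0\sqrt T$, and
$$\|\nabla F_I(y)\|_2\le C_0\big(\sqrt{\lceil T/p\rceil}+\|y\|_2/R^2\big).$$
3. If $|y_T|<1$, there is $j$ with $|y_j|<R$ and $\partial F/\partial z_j\le-1+C_0/R$.

*Proof.* Part 1 is immediate.

For part 2, note that $\chi'(|v|/R)\ne0$ implies $|v|\ge R/2$. The gradient and Hessian of each link are therefore bounded by absolute constants. Each row occurs in at most two links, which gives the first two claims.

For the third claim, split $\nabla F_I$ into two matrices. The first has bounded entries supported on the positions $(j,c(j))$. Its columns have disjoint supports of size at most $\lceil T/p\rceil$, so its spectral norm is $O(\sqrt{\lceil T/p\rceil})$. The second comes from differentiating the row norms. It is a diagonal matrix, with entries at most $4\|\chi'\|_\infty/R^2$ in modulus, times $y$.

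For part 3, let $j$ be the first index with both $|z_j|<1$ and $|y_j|<R$. It exists because $T$ is such an index. If $j\ge2$, the bracket in $F_j$ is at least $1$. So in all cases $\partial F_j/\partial z_j\le-1$. If $j<T$, then
$$\frac{\partial F_{j+1}}{\partial z_j}\le2|\chi'(z_j)|+\frac{2\|\chi'\|_\infty}{R}-2|\chi'(z_j)|\le\frac{C_0}R .$$
No other link depends on $z_j$. $\square$

### 7.2 The instance

Set
$$R=6C_0,\qquad\Lambda=\frac{L}{24C_0},\qquad s=\frac{4\varepsilon}{\Lambda},\qquad T=\Big\lfloor\frac{\Delta}{4R^4Ls^2}\Big\rfloor .$$
If $c$ is small enough, the hypotheses on $\varepsilon$ and $\Delta$ give
$$T-1\ge\frac{cL\Delta}{\varepsilon^2},\qquad s^2\lceil T/p\rceil\le s^2+\frac1{2R^4}\le\frac1{R^4}.\tag{16}$$

Let $\Omega\in\mathbb R^{n\times T}$ have uniformly random orthonormal columns $o_1,\dots,o_T$. Define
$$g_I(X)=\Lambda s^2F_I(\Omega^\top X/s),$$
and write $g$ for the full sum. Let $\mathcal V_1,\mathcal V_0$ be the two distant sets of agents. Put
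$$f_i=\frac{d}{|\mathcal V_1|}\,g_{\rm odd}\circ A\quad(i\in\mathcal V_1),\qquad f_i=\frac d{|\mathcal V_0|}\,g_{\rm even}\circ A\quad(i\in\mathcal V_0),$$
and $f_i=0$ for the other agents. Thus $\mathcal V_1$ owns the odd links, $\mathcal V_0$ owns the even links, and $f=g\circ A$.

*The instance is admissible.* By Lemma 8, $\nabla g_I$ is $C_0\Lambda$-Lipschitz. For $X\in\mathbb B$ we have $\|\Omega^\top X/s\|_2\le1/s$, so (16) gives
$$\|\nabla g_I(X)\|_2\le2C_0\Lambda/R^2\le C_0\Lambda.\tag{17}$$
Apply Lemma 6(a) to $g_I$ with the constant $C_0\Lambda$. Since $d/|\mathcal V_0|$ and $d/|\mathcal V_1|$ are at most $3$, every $f_i$ satisfies (A) with constant $24C_0\Lambda=L$. Furthermore,
$$\sup f-\inf f\le12\Lambda s^2T\le\Delta,\qquad\|\nabla f_i\|\le6C_0\Lambda s\sqrt T\le\sqrt{L\Delta}.$$

*An unfinished chain has a large Riemannian gradient.* Let $Z\in\mathrm{St}$ satisfy $|Z^\top o_T|<s$. Apply Lemma 8(3) to $y=\Omega^\top Z/s$ to obtain an index $j$. Since $\operatorname{grad}f(Z)=\nabla g(Z)-Z\operatorname{sym}(Z^\top\nabla g(Z))$ and $|Z^\top o_j|<sR$, (17) gives
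$$\big|o_j^\top\operatorname{grad}f(Z)\,e_{c(j)}\big|\ge\Lambda s\Big(1-\frac{C_0}R\Big)-sR\cdot\frac{2C_0\Lambda}{R^2}=\frac{\Lambda s}2 .$$
We have shown that
$$Z\in\mathrm{St},\quad|Z^\top o_T|<s\quad\Longrightarrow\quad\|\operatorname{grad}f(Z)\|\ge2\varepsilon.\tag{18}$$

### 7.3 Each link costs $D$ rounds

We use the standard spherical cap bound [22]: if $o$ is uniform on the unit sphere of $\mathbb R^k$ and $|x|\le1$, then $\Pr(|\langle x,o\rangle|\ge u)\le2e^{-ku^2/2}$.

Given $o_1,\dots,o_{j-1}$, the vector $o_j$ is uniform on the unit sphere of a subspace of dimension at least $n-T$. Let $Y\in\mathbb B$ be a function of the algorithm's seed and $o_1,\dots,o_{j-1}$. Applying the cap bound to each column of $Y$ gives
$$\Pr\big(|Y^\top o_j|\ge s/2\big)\le\beta:=2p\exp\Big(-\frac{(n-T)s^2}{8p}\Big).\tag{19}$$
Since $T\le p/s^2$, the hypothesis on $n$ gives $MT\beta\le1/4$ when $C$ is large enough.

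**Rounds.** By (16), it suffices to treat an algorithm using fewer than $(T-1)D$ rounds. Call the time after exactly $t$ rounds *stage $t$*. Consider an *ideal run*, with the same seed and stopped at the same resource limits, in which the oracle omits link $j$ at all stages $t<(j-1)D$.

Fix $j\ge2$. The vectors $o_{j-1},\dots,o_T$ occur only in links $j-1,\dots,T$. Before stage $(j-1)D$, links $j,\dots,T$ are omitted. Link $j-1$ first appears at stage $(j-2)D$, at agents whose distance from the owners of link $j$ is at least $D$.

Hence, in the ideal run, the queries $X$ made by owners of link $j$ before stage $(j-1)D$ depend only on the seed and $o_1,\dots,o_{j-2}$. By (19), except with probability $M\beta$, all these queries satisfy
$$|A(X)^\top o_{j-1}|<s/2.\tag{20}$$

Link $T$ never appears, so the ideal outputs depend only on the seed and $o_1,\dots,o_{T-1}$. For each output, let $X'$ be the nearest point of $\mathbb B$ to its mean $\bar X$. Except with probability $M\beta$, all outputs satisfy
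$$|X'^\top o_T|<s/2.\tag{21}$$

With probability at least $1-MT\beta\ge3/4$, (21) holds and (20) holds for every $j$. On this event, Lemma 8(1) shows that every omitted link vanishes near the query point. By induction over the queries, the real and ideal runs coincide.

Suppose that on this event some output is an $\varepsilon$-solution, and let $Z$ attain the minimum defining $\operatorname{Res}$. Projection onto the convex set $\mathbb B$ is nonexpansive, so
$$\|X'-Z\|\le\|\bar X-Z\|\le\varepsilon/L<s/2 .$$
By (21), $|Z^\top o_T|<s$. Then (18) contradicts $\|\operatorname{grad}f(Z)\|\le\varepsilon$.

**Batches.** Suppose instead that the algorithm uses fewer than $T$ batches. In the ideal run, answer batch $t$ using only links $1,\dots,t$. Its queries then depend only on the seed and $o_1,\dots,o_{t-1}$, so (19) applies to (20) for every omitted link $j>t$. Link $T$ again never appears, and the rest of the argument is unchanged.

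In both cases the algorithm fails with probability at least $3/4$ over $\Omega$ and its seed. Some fixed $\Omega$ therefore has the same property over the seed alone.

### 7.4 Networks with a prescribed gap

For $\gamma\le1/9$, take the path on $d=3\lfloor1/(3\sqrt\gamma)\rfloor$ vertices. Its Laplacian $\mathcal L$ has eigenvalues in $[0,4]$. The smallest positive one is
$$\lambda_*=4\sin^2\frac{\pi}{2d}\ge\frac4{d^2}\ge4\gamma .$$
Thus $W=I-(\gamma/\lambda_*)\mathcal L$ is a positive semidefinite mixing matrix with gap exactly $\gamma$. The two outer thirds of the path are at distance $D=d/3+1\ge1/(3\sqrt\gamma)$.

For $\gamma>1/9$, take $d=3$, $W=(1-\gamma)I+\gamma J$ and $D=1$.

Replacing $W$ by $W\otimes(\mathbf 1_r\mathbf 1_r^\top/r)$ gives arbitrarily large networks with the same $\gamma$ and $D$. This completes the proof of Theorem 3. $\square$

## 8. Scope

The upper bounds concern the new iteration (2), under the hypotheses of [1]. They do not claim that DESTINY itself attains these rates. The method needs an upper bound on $L$ and a lower bound on $\gamma$, and the numerical constants have not been optimized. The lower bound is a high-dimensional one. It matches the upper bound on every network with $D\gtrsim\gamma^{-1/2}$, including paths and cycles with the usual weights.
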